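\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TR}{\mathbb{TR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{\le_{\mathrm{cat}}}

\theoremstyle{plain}
\newtheorem*{previewA}{Theorem \ref{thm:semifield}}
\newtheorem*{previewB}{Theorem \ref{thm:semiring}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=3pt}
\setlist[itemize]{label=$\triangleright$,itemsep=3pt}

\title[Short proofs of Fritz's Vergleichsstellens\"atze]
{Short proofs of Fritz's Vergleichsstellens\"atze\\
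for preordered semifields and semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritz proved two separation theorems, or \emph{Vergleichsstellens\"atze}, for algebraic structures without subtraction. The first recovers a semifield preorder from its total extensions. The second obtains asymptotic and catalytic inequalities in a preordered semiring from its homomorphisms to the real and the tropical numbers.

We give short, self-contained proofs of both theorems in full. The main step is to read a single linear inequality in two ways. This replaces the polynomial identity of the original proof together with the lemmas built around it. The same step also supplies the uniformity that was previously obtained from compactness of the spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strassen's theory of asymptotic spectra~\cite{strassen} compares large powers of two elements of a preordered semiring by evaluating monotone homomorphisms to $\R_+$; see~\cite{WZ} for a survey. It requires every element to be bounded by a natural number. Fritz~\cite{partI} weakened this to a polynomial growth condition by admitting homomorphisms to the tropical reals $\TR_+$ as well. His work rests on the following result about semifields~\cite[Theorem~6.6]{partI}.

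\begin{previewA}
For elements $x,y$ of a preordered semifield, $x\le y$ holds if and only if $x\preceq y$ holds for every total semifield preorder $\preceq$ extending $\le$.
\end{previewA}

The original proof describes the smallest preorder containing a given new inequality in terms of polynomials of arbitrary degree. It then combines two such descriptions by means of a polynomial identity~\cite[Lemmas~5.1, 6.1, 6.3 and~6.4]{partI}. From this theorem Fritz derives his Vergleichsstellensatz for semirings~\cite[Theorem~7.15]{partI}.

\begin{previewB}
Let $u$ be a power universal element of a preordered semiring $S$ in which $0\le1$. Let $\Phi$ consist of all monotone homomorphisms $S\to\R_+$ and those monotone homomorphisms $\phi:S\to\TR_+$ for which $\phi(u)>1$. For nonzero $x,y\in S$, conditions \textup{(a)} and \textup{(b)} are equivalent:
\begin{enumerate}
\item $\phi(x)\le\phi(y)$ for all $\phi\in\Phi$.
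\item For each $\eps>0$, the inequality $x^n\le u^{\lfloor\eps n\rfloor}y^n$ holds for all $n\gg1$.
\end{enumerate}
If $\phi(x)<\phi(y)$ for all $\phi\in\Phi$, then in addition:
\begin{enumerate}[resume]
\item For some $k\in\N$, we have $u^kx^n\le u^ky^n$ for all $n\gg1$.
\item If $y$ is also power universal, then $x^n\le y^n$ for all $n\gg1$.
\item Some nonzero $a\in S$ satisfies $ax\le ay$. For some $k\in\N$ and all $n\gg1$, this inequality holds with $a=u^k\sum_{j=0}^n x^jy^{n-j}$, which is nonzero provided that $1\not\le0$.
\end{enumerate}
\end{previewB}

For parts (c)--(e), the original proof also puts a topology on the normalized elements of $\Phi$, and shows by Maslov dequantization that the resulting space is compact~\cite[Proposition~7.9]{partI}.

This paper proves both theorems without the polynomial identity and without a topology on $\Phi$. Apart from the usual construction of fractions, it uses only Zorn's lemma, once, and the completeness of $\R$.

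\subsection*{The idea of the proof}

Any inequality $a\le b$ can be forced by passing to the preorder
\[
p\le_{a,b}q \quad:\Longleftrightarrow\quad \exists r:\ p+rb\le q+ra.
\]
Suppose that the preorder on a strict semifield is maximal subject to $x\not\le y$. Then $\le_{y,x}$ coincides with $\le$, because $x\le_{y,x}y$ would say that $(1+r)x\le(1+r)y$. If now $a\not\le b$, then maximality gives $x\le_{a,b}y$, that is,
\[
x+rb\le y+ra
\]
for some $r$, which cannot be zero. But the same inequality also says that $rb\le_{y,x}ra$. Hence $rb\le ra$, and so $b\le a$. Thus the preorder is total, which is the substance of Theorem~\ref{thm:semifield}.

This argument still works when $x$ is replaced by a chain of elements. Applying it to the chain of all $u(x/y)^m$ takes the place of compactness in Theorem~\ref{thm:semiring}.

\subsection*{Relation to earlier work}

Both theorems are due to Fritz, and so is the plan of passing to fractions, extending to a total preorder, and mapping the result to $\R_+$ or $\TR_+$. We know of no earlier proof of them other than his. The sequel~\cite{partII} and recent work such as~\cite{completions} quote them from~\cite{partI}.

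The relation $\le_{a,b}$ is not new either. Zuiddam uses it in his proof of Strassen's theorem~\cite[Chapter~2]{zuiddam}, which follows the method of Becker and Schwartz~\cite{BS}, and Vrana uses a version for sets of pairs~\cite[Section~2]{vrana}. Zuiddam's argument works with the asymptotic preorder, where boundedness allows a common summand to be cancelled from an inequality. Such cancellation fails in general semifields, for example in $\TR_+$.

Our contribution is Proposition~\ref{prop:key}, in which the equality of $\le_{y,x}$ and $\le$ substitutes for additive cancellation, and its application to chains in Proposition~\ref{prop:gap}. The remaining steps are condensed forms of known arguments. We prove them in full and credit them where they occur. The theorems of~\cite{partII}, which drop the assumption $0\le1$, are not treated here.

\subsection*{Summary}

\begin{itemize}
\item Section~\ref{sec:prelim} fixes the definitions and constructs the preordered semifield of fractions.
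\item Section~\ref{sec:total} maps a totally preordered semifield of polynomial growth to $\R_+$ or $\TR_+$.
\item Section~\ref{sec:semifields} proves Theorem~\ref{thm:semifield}. It needs only the definitions and can be read first.
\item Section~\ref{sec:semirings} proves Theorem~\ref{thm:semiring}.
\end{itemize}

\subsection*{Conventions}

Semirings are commutative and satisfy $0a=0$, and homomorphisms preserve $0$ and $1$. We take $0\in\N$, and $n\gg1$ means that $n$ is sufficiently large. For a preorder, $a<b$ means that $a\le b$ and $b\not\le a$.

\section{Preordered semirings and semifields}\label{sec:prelim}

We use the terminology of~\cite{partI}. A \textbf{semiring preorder} is a reflexive and transitive relation such that $a\le b$ implies $a+c\le b+c$ and $ac\le bc$. A \textbf{preordered semiring} is a semiring carrying one. A \textbf{chain} is a subset in which any two elements are comparable, and the preorder is \textbf{total} if the whole semiring is a chain.

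A \textbf{strict semifield} is a semiring whose nonzero elements form a group under multiplication and are closed under addition. A \textbf{semifield preorder} is a semiring preorder on a strict semifield for which $0\le1$ and $1\le0$ do not both hold. The resulting structure is a \textbf{preordered semifield}. Two examples are $\R_+=([0,\infty),+,\cdot)$ and $\TR_+=([0,\infty),\max,\cdot)$, with the usual order.

\subsection*{Polynomial growth}

A nonzero element $u\ge1$ of a preordered semiring is \textbf{power universal} if, whenever $a\le b$ with $a,b$ nonzero, we have $b\le au^k$ for some $k\in\N$.

For the rest of this section, $S$ is a preordered semiring with $0<1$ and a power universal element $u$, and $\Phi$ is as in the introduction. The next two lemmas collect routine facts, for which compare~\cite[Sections~3 and~7]{partI}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
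\item For each nonzero $a\in S$, there is $k\in\N$ with $a\le u^k$ and $1\le au^k$.
\item Sums and products of nonzero elements are nonzero, and no nonzero element is $\le0$.
\item Every $\phi\in\Phi$ has $\phi(u)>1$ and is positive on nonzero elements. The set $\Phi$ is the same for every power universal element.
\end{enumerate}
\end{lem}

\begin{proof}
Since $0\le1$, we have $1\le1+a$ and $a\le1+a$, and $1+a\ne0$ because $1\not\le0$. So for large $k$ we have $1+a\le u^k$ and $1+a\le au^k$, which gives (a).

If $1\le au^k$ and $1\le bu^k$, then $1\le(a+b)u^k$ and $1\le abu^{2k}$. Hence none of $a$, $a+b$ and $ab$ is $\le0$, which gives (b).

Let $\phi$ be a monotone homomorphism to $\R_+$ or $\TR_+$. Then $\phi(u)\ge1$, and (a) gives $\phi(u)^{-k}\le\phi(a)\le\phi(u)^k$ for nonzero $a$. So $\phi(a)>0$, and $\phi(u)=1$ exactly when $\phi$ sends every nonzero element to $1$. The latter condition does not mention $u$, and it fails for maps to $\R_+$, where $\phi(2)=2$. This proves (c).
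\end{proof}

\subsection*{Fractions}

Let $F$ be the semiring of fractions $a/s$ with $a,s\in S$ and $s\neq0$, where $a/s=a'/s'$ means that $cas'=ca's$ for some nonzero $c$. By Lemma~\ref{lem:basic}(b), this is a strict semifield in which $a/s=0$ only for $a=0$. We write $a$ also for $a/1$, although $S\to F$ need not be injective.

\begin{lem}\label{lem:frac}
There is a semifield preorder on $F$ with $0<1$ such that:
\begin{enumerate}
\item For $a,b\in S$, we have $a\le b$ in $F$ if and only if $ca\le cb$ in $S$ for some nonzero $c\in S$.
\item For each nonzero $a\in F$, there is $k\in\N$ with $u^{-k}\le a\le u^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a\cat b$ if $ca\le cb$ for some nonzero $c\in S$. Two witnesses $c$ can both be replaced by their product, so $\cat$ is a semiring preorder on $S$. For nonzero $s$, the conditions $a\cat b$ and $sa\cat sb$ are equivalent. We may therefore compare two fractions over any common denominator, declaring $a/s\le b/s$ if $a\cat b$. Finitely many fractions always have a common denominator, so this is a semiring preorder on $F$, and it satisfies (a). Lemma~\ref{lem:basic}(b) gives $0<1$. Applying Lemma~\ref{lem:basic}(a) to numerator and denominator gives (b).
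\end{proof}

\section{Totally preordered semifields}\label{sec:total}

The following is the case of~\cite[Corollary~4.3]{partI} that we need. The proof is H\"older's construction of a logarithm~\cite{holder}, followed by the case distinction of~\cite[Theorem~4.2]{partI}.

\begin{prop}\label{prop:hom}
Let $F$ be a strict semifield with a total semiring preorder and an element $u$ such that $0\le1<u$. Suppose that each nonzero $a\in F$ satisfies $u^{-k}\le a\le u^k$ for some $k\in\N$. Then there is a monotone homomorphism $\phi$ from $F$ to $\R_+$ or to $\TR_+$ with $\phi(u)>1$.
\end{prop}

\begin{proof}
Since $1<u$, an inequality $u^k\le u^\ell$ with $k,\ell\in\Z$ forces $k\le\ell$. For nonzero $a$, put
\[
L(a)=\{k/n : u^k\le a^n\},\qquad U(a)=\{k/n : a^n\le u^k\},
\]
where $k\in\Z$ and $n\ge1$. These sets are nonempty, and they cover $\Q$ by totality. If $u^k\le a^n$ and $a^m\le u^\ell$, then $u^{km}\le a^{nm}\le u^{\ell n}$, so that $k/n\le\ell/m$. Thus $\lambda(a):=\sup L(a)=\inf U(a)$ is a well-defined real number. The function $\lambda$ is monotone and has $\lambda(u)=1$. Multiplying inequalities over a common denominator gives $L(a)+L(b)\subseteq L(ab)$ and $U(a)+U(b)\subseteq U(ab)$. Hence $\lambda(ab)=\lambda(a)+\lambda(b)$.

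As $1\le2$, we have $\lambda(2)\ge0$. Put $\phi(0)=0$, and for nonzero $a$,
\[
\phi(a)=
\begin{cases}
2^{\lambda(a)} & \text{if }\lambda(2)=0,\\
2^{\lambda(a)/\lambda(2)} & \text{if }\lambda(2)>0.
\end{cases}
\]
This map is multiplicative and has $\phi(u)>1$. It is monotone because no nonzero element is $\le0$: otherwise $1\le0$, and then $u\le0\le1$. It remains to treat sums of nonzero elements.
\begin{itemize}
\item Suppose that $\lambda(2)=0$, so that $\phi(2)=1$. If $a\le b$, then $b\le a+b\le2b$, and therefore $\phi(a+b)=\phi(b)=\max(\phi(a),\phi(b))$. By totality, $\phi$ is a homomorphism to $\TR_+$.

\item Suppose that $\lambda(2)>0$, so that $\phi(2)=2$. For integers $n,j\ge1$, choose $k$ with $2^k\le n^j\le2^{k+1}$. These inequalities also hold in $F$, so both $\phi(n)^j$ and $n^j$ lie in $[2^k,2^{k+1}]$. Letting $j\to\infty$ gives $\phi(n)=n$. Hence $\phi(q)=q$ for every positive rational $q$, regarded as an element of $F$.

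Now let $t\in F$ be nonzero, and let $p<\phi(t)<q$ with $p,q$ positive rationals. Monotonicity and totality give $p\le t\le q$ in $F$, and therefore $1+p\le\phi(1+t)\le1+q$. Thus $\phi(1+t)=1+\phi(t)$. Taking $t=b/a$ and multiplying by $\phi(a)$ shows that $\phi$ is a homomorphism to $\R_+$.\qedhere
\end{itemize}
\end{proof}

\section{The Vergleichsstellensatz for preordered semifields}\label{sec:semifields}

In this section, $F$ is a strict semifield with an arbitrary semiring preorder $\le$. For $a,b\in F$, define
\[
p\le_{a,b}q \quad:\Longleftrightarrow\quad p+rb\le q+ra\ \text{ for some } r\in F.
\]

\begin{lem}\label{lem:force}
The relation $\le_{a,b}$ is a semiring preorder that extends $\le$ and satisfies $a\le_{a,b}b$.
\end{lem}

\begin{proof}
Taking $r=0$ shows that it extends $\le$, and taking $r=1$ gives $a\le_{a,b}b$. Adding an element to the defining inequality, or multiplying it by one, preserves its form. Finally, if $p+rb\le q+ra$ and $q+sb\le w+sa$, then
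\[
p+(r+s)b\le q+sb+ra\le w+(r+s)a,
\]
which proves transitivity.
\end{proof}

The next proposition is the main step in the proofs of both theorems.

\begin{prop}\label{prop:key}
Let $y\in F$, and let $C\subseteq F$ be a chain such that $x\not\le y$ for all $x\in C$. Then $\le$ extends to a total semiring preorder $\preceq$ such that $x\not\preceq y$ for all $x\in C$.
\end{prop}

\begin{proof}
By Zorn's lemma, we may enlarge $\le$ until it is maximal among the semiring preorders with $x\not\le y$ for all $x\in C$. The set $C$ remains a chain. We show that $\le$ is now total.

We first claim that $\le_{y,x}$ coincides with $\le$ for each $x\in C$. Otherwise, maximality gives $x'\le_{y,x}y$ for some $x'\in C$, which means that $x'+rx\le y+ry$ for some $r$. With $x''$ the smaller of $x$ and $x'$, we get
\[
(1+r)x''\le x'+rx\le(1+r)y.
\]
Since $F$ is strict, $1+r$ is invertible. So $x''\le y$, a contradiction.

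Now suppose that $a\not\le b$. Then $\le_{a,b}$ is strictly larger than $\le$, so maximality gives $x\le_{a,b}y$ for some $x\in C$. That is,
\[
x+rb\le y+ra
\]
for some $r$, and $r\ne0$ because $x\not\le y$. Written as $rb+1\cdot x\le ra+1\cdot y$, this inequality shows that $rb\le_{y,x}ra$. The claim gives $rb\le ra$, and dividing by $r$ gives $b\le a$.
\end{proof}

\begin{thm}[Fritz]\label{thm:semifield}
For elements $x,y$ of a preordered semifield, $x\le y$ holds if and only if $x\preceq y$ holds for every total semifield preorder $\preceq$ extending $\le$.
\end{thm}

\begin{proof}
The forward implication is trivial. If $x\not\le y$, then Proposition~\ref{prop:key} with $C=\{x\}$ gives a total extension with $x\not\preceq y$. It is a semifield preorder, since $0\preceq1\preceq0$ would imply $x\preceq0\preceq y$.
\end{proof}

\begin{rem}
In this section the elements being compared are only ever added and multiplied by scalars. So Lemma~\ref{lem:force} and Proposition~\ref{prop:key} hold, with the same proofs, for any semimodule over a strict semifield and preorders compatible with these two operations.
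\end{rem}

\section{The Vergleichsstellensatz for preordered semirings}\label{sec:semirings}

In the first two results of this section, $S$ is a preordered semiring with $0<1$ and a power universal element $u$. We write $F$ for its semifield of fractions, preordered as in Lemma~\ref{lem:frac}.

\subsection*{From homomorphisms to fractions}

\begin{prop}\label{prop:gap}
Let $x,y\in S$ be nonzero with $\phi(x)<\phi(y)$ for all $\phi\in\Phi$. Then $x\le y$ in $F$, and $ux^m\le y^m$ in $F$ for some $m\ge1$.
\end{prop}

\begin{proof}
Put $t=x/y$. We claim that every total semiring preorder $\preceq$ on $F$ extending $\le$ satisfies
\begin{equation}\label{eq:local}
t\preceq1 \qquad\text{and}\qquad ut^m\preceq1\ \text{ for some } m\ge1.
\end{equation}
If $u\preceq1$, then Lemma~\ref{lem:frac}(b) shows that all nonzero elements are $\preceq1$, and we are done. Otherwise Proposition~\ref{prop:hom} gives a $\preceq$-monotone homomorphism $\phi$ on $F$ with $\phi(u)>1$. Its composite with $S\to F$ lies in $\Phi$. Hence $\phi(t)<1$, and so $\phi(ut^m)<1$ for large $m$. This excludes $1\preceq t$ and $1\preceq ut^m$, and totality gives~\eqref{eq:local}.

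Proposition~\ref{prop:key}, applied to the chain $\{t\}$ and the element $1$, now shows that $t\le1$. Therefore $\{ut^m:m\ge1\}$ is a chain as well. A second application shows that $ut^m\le1$ for some $m\ge1$.
\end{proof}

\subsection*{From fractions to large powers}

We return to $S$ by the standard observation that one catalyst serves for all powers; see~\cite[Section~2]{vrana} or the proof of~\cite[Theorem~7.15]{partI}.

\begin{lem}\label{lem:powers}
Let $a,b,p,q\in S$ satisfy $a\le b$ and $p\le q$ in $F$. Then there is $k\in\N$ such that
\[
a^ip^j\le u^k\,b^iq^j \quad\text{in } S \qquad\text{for all } i,j\in\N.
\]
\end{lem}

\begin{proof}
Multiplying the two witnesses from Lemma~\ref{lem:frac}(a), we obtain nonzero $c\in S$ with $ca\le cb$ and $cp\le cq$. Replacing one factor at a time gives $ca^ip^j\le cb^iq^j$. Choose $\ell$ with $c\le u^\ell$ and $1\le cu^\ell$. Then
\[
a^ip^j\le u^\ell c\,a^ip^j\le u^\ell c\,b^iq^j\le u^{2\ell}\,b^iq^j.\qedhere
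\]
\end{proof}

\subsection*{The Vergleichsstellensatz}

\begin{thm}[Fritz]\label{thm:semiring}
Let $u$ be a power universal element of a preordered semiring $S$ in which $0\le1$. Let $\Phi$ consist of all monotone homomorphisms $S\to\R_+$ and those monotone homomorphisms $\phi:S\to\TR_+$ for which $\phi(u)>1$. For nonzero $x,y\in S$, conditions \textup{(a)} and \textup{(b)} are equivalent:
\begin{enumerate}
\item $\phi(x)\le\phi(y)$ for all $\phi\in\Phi$.
\item For each $\eps>0$, the inequality $x^n\le u^{\lfloor\eps n\rfloor}y^n$ holds for all $n\gg1$.
\end{enumerate}
If $\phi(x)<\phi(y)$ for all $\phi\in\Phi$, then in addition:
\begin{enumerate}[resume]
\item For some $k\in\N$, we have $u^kx^n\le u^ky^n$ for all $n\gg1$.
\item If $y$ is also power universal, then $x^n\le y^n$ for all $n\gg1$.
\item Some nonzero $a\in S$ satisfies $ax\le ay$. For some $k\in\N$ and all $n\gg1$, this inequality holds with $a=u^k\sum_{j=0}^n x^jy^{n-j}$, which is nonzero provided that $1\not\le0$.
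\end{enumerate}
\end{thm}

\begin{proof}
If $1\le0$, then $\Phi$ is empty, every inequality in $S$ holds, and $a=1$ serves in (e).\footnote{In this degenerate case the explicit element in (e) can vanish. Take $\Z/2\Z$ with all elements related, $x=y=u=1$, and $n$ odd. The proof in~\cite{partI} likewise assumes $0<1$.} So assume that $0<1$. Once an integer $m\ge1$ has been chosen, we write $n=mi+j$ with $0\le j<m$.

If (b) holds, then applying $\phi\in\Phi$ and taking $n$th roots gives $\phi(x)\le\phi(u)^\eps\phi(y)$. Letting $\eps\to0$ proves (a).

Conversely, assume (a) and choose $m>1/\eps$. By Lemma~\ref{lem:basic}(c), every $\phi\in\Phi$ satisfies $\phi(x^m)<\phi(uy^m)$ and $\phi(x)<\phi(uy)$. Proposition~\ref{prop:gap} gives $x^m\le uy^m$ and $x\le uy$ in $F$. So Lemma~\ref{lem:powers} provides $k$ with
\[
x^n\le u^{k+i+j}y^n \qquad\text{for all } n.
\]
The exponent $k+i+j$ is an integer and is at most $k+m+n/m$, so it is at most $\lfloor\eps n\rfloor$ for $n\gg1$. This proves (b).

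Now assume that $\phi(x)<\phi(y)$ for all $\phi\in\Phi$. Proposition~\ref{prop:gap} gives $m$ such that $ux^m\le y^m$ and $x\le y$ in $F$. So Lemma~\ref{lem:powers} provides $k$ with
\[
u^ix^n\le u^ky^n \qquad\text{for all } n.
\]
For $n\ge mk$ we have $i\ge k$, and (c) follows.

For (d), Lemma~\ref{lem:basic}(c) allows us to take $u=y$. Proposition~\ref{prop:gap} then gives $m$ such that $x^m\le y^{m-1}$ and $x\le y$ in $F$. So Lemma~\ref{lem:powers} provides $k$ with
\[
x^n\le y^{n+k-i} \qquad\text{for all } n.
\]
For $n\ge mk$, the right-hand side is $\le y^n$.

Finally, (e) follows from (c) by the telescoping argument of~\cite[Lemma~5.4]{ocm}. Take $k$ as in (c), and put $a=u^k\sum_{j=0}^n x^jy^{n-j}$ and $w=u^k\sum_{j=1}^n x^jy^{n+1-j}$. Then $a\ne0$ by Lemma~\ref{lem:basic}(b), and for $n\gg1$,
\[
ax=w+u^kx^{n+1}\le w+u^ky^{n+1}=ay.\qedhere
\]
\end{proof}

\end{document}
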